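\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Disorder Driven Roughening of CDW's and Flux Line Lattices at Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the roughening transition of a charge density wave (CDW) pinned by impurities and by a lattice potential of commensurability order $p$. Its exponents have been calculated only near four dimensions and disagree with simulations in $d=3$. We construct an expansion for large $p$ at fixed dimension $2<d<4$, assuming a continuous transition in the random force model obtained at $p=\infty$. The disorder correlator obeys a closed functional renormalization group equation although the critical fluctuations are not Gaussian. We find that $\nu$ tends to a constant and that $\beta/\nu=2\pi^2A/p^2$ with a universal amplitude $A$. The energy exponent is $\theta=d/2-k\beta/\nu$ with $9/\pi^2\le k<1$. In three dimensions $\theta$ is thus close to $3/2$, and the Schwartz-Soffer inequality is strict but almost saturated. We compare with existing ground state data and comment on interfaces and flux line lattices.
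\end{abstract}

\maketitle

Below its Peierls temperature a quasi-one-dimensional conductor carries a charge density wave (CDW) with a modulation proportional to $\cos({\bf q}_0{\bf x}+\phi({\bf x}))$ \cite{Gr}. The phase $\phi$ behaves as an elastic medium and is subject to two kinds of pinning. If $p{\bf q}_0$ is a reciprocal lattice vector, the crystal favors the $p$ values $\phi=2\pi n/p$. Impurities favor a phase which varies from place to place \cite{FL}. Acting alone, they produce for $2<d<4$ a Bragg glass with logarithmically growing displacements \cite{BG}. The same competition arises for flux lines parallel to the planes of a layered superconductor \cite{BN}.

A variational treatment of the two pinning mechanisms gave a first order transition \cite{BoGe}. Emig and Nattermann \cite{EN97} used the functional renormalization group (RG) and found instead a continuous transition from a flat to a rough phase for $p>p_c=6/(\pi\sqrt\epsilon)$, where $\epsilon=4-d$. To lowest order in both $\epsilon$ and $\mu=p^2/p_c^2-1$ they obtained
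\begin{equation}
\label{old}
\nu^{-1}=4\mu,\qquad \frac{\beta}{\nu}=\frac{\pi^2}{18}\epsilon,\qquad \theta=2-\epsilon .
\end{equation}
Here $\nu$ and $\beta$ are the exponents of the correlation length and of the order parameter $\overline{e^{i\phi}}$, and energies on the scale $L$ grow as $L^\theta$. The calculation was extended to interfaces \cite{EN98}, and non-Gaussian corrections to the Bragg glass exponents which fix $p_c$ are known \cite{FLW}. All of these results are expansions about $d=4$.

They do not carry over to $d=3$. For $p=4$, Eq.~(\ref{old}) extrapolates to $\nu\approx0.07$ and $\beta/\nu\approx0.55$. From exact ground states Noh and Rieger found $\nu=1.28(8)$ and $\beta/\nu=0.022(5)$, with no visible dependence of $\nu$ on $p$ and with strongly non-Gaussian critical fluctuations \cite{NR01}. They left open the value of $\theta$, and also the relation between this transition and that of an interface \cite{NR02}.

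The purpose of this paper is to treat the transition {\it without expanding in} $\epsilon$ {\it or} $\mu$. The small parameter is $1/p$. A critical CDW fluctuates on each length scale by amounts of the order of a lattice period, which for large $p$ is a small fraction of the period of the impurity potential. The disorder correlator therefore flows slowly, even where the lattice potential is strongly coupled. For any $2<d<4$ we obtain, to leading order at large $p$,
\begin{gather}
\label{new}
\nu=\nu_\infty,\qquad \frac{\beta}{\nu}=\frac{2\pi^2A}{p^2},\qquad
\theta=\frac d2-k\,\frac{\beta}{\nu},\\
\label{window}
\frac{9}{\pi^2}\le k<1 .
\end{gather}
The universal numbers $\nu_\infty$, $A$ and $k$ depend only on $d$ and belong to the model with $p=\infty$. We do not calculate $\nu_\infty$ and $A$, but Eq.~(\ref{window}) fixes $k$ to within five percent of $0.956$ in every dimension.

Equation (\ref{new}) is an RG result and rests on two assumptions. The model with $p=\infty$ must have an ordinary continuous transition, in the sense specified below. For $\theta$ we also assume that the critical flow at finite $p$ ends at a fixed point rather than, say, on a limit cycle. The expansion (\ref{exact}) from which the flow follows and the bounds on the period integral (\ref{period}), which give Eq.~(\ref{window}), are exact.

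We use the Hamiltonian of Ref.~\cite{EN97} at zero misfit and without dislocations,
\begin{equation}
\label{ham}
{\cal H}=\gamma\int d^d{\bf x}\left\{\tfrac12(\nabla\phi)^2-g^2v\cos p\phi+V(\phi,{\bf x})\right\}.
\end{equation}
A short distance cutoff is understood, and we put $T=0$ since temperature is irrelevant for $\theta>0$. Let $\lambda=2\pi/p$, and write $g^2v=\lambda^2w$ and $V=\lambda U$. The potential $U$ is Gaussian with zero mean and
\begin{equation}
\overline{U(\phi,{\bf x})U(\phi',{\bf x}')}=R(\phi-\phi')\,\delta({\bf x}-{\bf x}').
\end{equation}
The bare $R$ is smooth, even and $2\pi$-periodic, with a nonzero first harmonic. We define $\Delta=-R''(0)$ and $\rho(\phi)=-R''(\phi)/\Delta$, and take $p\to\infty$ at fixed $w$ and $R$.

Choose a minimum $\phi_0$ of the lattice potential and set $\phi=\phi_0+\lambda h$. In units of $\gamma\lambda^2$ the impurity term becomes
\begin{equation}
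\label{taylor}
\frac{U(\phi_0+\lambda h)}{\lambda}=\frac{U(\phi_0)}{\lambda}-fh+\frac\lambda2U''(\phi_0)h^2+\dots,
\end{equation}
where $f({\bf x})=-U'(\phi_0,{\bf x})$ is a white noise of variance $\Delta$. Up to a constant, the limit $p=\infty$ is the random force model
\begin{equation}
\label{rf}
{\cal H}_\infty=\int d^d{\bf x}\left\{\tfrac12(\nabla h)^2-w\cos2\pi h-fh\right\}.
\end{equation}

We assume that (\ref{rf}) roughens continuously at a scale invariant fixed point $F_\infty$ with nonvanishing fluctuations of $h$. This fixed point is to have one relevant scaling field, with $\nu_\infty>2/d$, and no marginal ones except those enforced by symmetry. Such behavior is found for interfaces both near $d=4$ \cite{EN98} and in simulations at $d=3$ \cite{NR02}. For the integer valued version of (\ref{rf}), the flat phase has been proved to exist in $d=3$ and the transition has been conjectured \cite{DHP}. We make no assumption on the strength of the couplings at $F_\infty$.

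A uniform shift $h\to h+1$ changes ${\cal H}_\infty$ by exactly $-\int f$. Hence $\Delta$ is not renormalized. Since the lattice period forbids a rescaling of $h$, the energy scale at $F_\infty$ is $(\Delta L^d)^{1/2}$, i.e., $\theta=d/2$ at $p=\infty$.

We need one further property of $F_\infty$. Take a cube of side $L$ with $h=0$ on the boundary, and denote the ground state of (\ref{rf}) by $h_f$ and its energy by $E_\infty[f]$. As in studies of disorder chaos \cite{LDchaos,Ch}, consider two copies whose forces $f_1$ and $f_2$ have the correlation coefficient $s$. Their overlap is
\begin{equation}
\label{overlap}
Q_L(s)=L^{-d}\int d^d{\bf x}\;\overline{h_{f_1}h_{f_2}}=\sum_{n\ \rm odd}q_n(L)\,s^n .
\end{equation}
The series follows by expanding $h_f$ in Hermite polynomials of $f$. The coefficient $q_n\ge0$ is the mean square of the part of degree $n$, and even degrees are absent because $h_{-f}=-h_f$.

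The shift argument shows that $s$ is not renormalized either. At $F_\infty$ each decade of length scales therefore adds the same amount to the overlap,
\begin{equation}
\label{logs}
Q_L(s)\simeq A\,C(s)\ln L,\qquad C(1)=1 .
\end{equation}
This defines the roughness amplitude $A$ and a universal function $C$. By Eq.~(\ref{overlap}), for $|s|<1$,
\begin{equation}
\label{class}
C(s)=\sum_{n\ \rm odd}c_ns^n,\qquad c_n\ge0,\qquad \sum_nc_n\le1 .
\end{equation}
Moreover $c_1>0$. Indeed, $q_1$ is $\Delta$ times the momentum integral of $\chi(q)^2$, where $\chi$ is the mean response of $h$ to $f$. At $F_\infty$ we have $\chi\sim q^{\theta-d}=q^{-d/2}$, so this integral grows as $\ln L$. A harmonic medium would have $C(s)=s$.

We now calculate the first correction in $1/p$. Let $E(\phi_0)$ be the ground state energy of the full model in the same cube, with $\phi=\phi_0$ on the boundary and in units of $\gamma\lambda^2$. Following Ref.~\cite{LDmeas}, we define the renormalized correlator through the connected average
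\begin{equation}
R_L(\phi_1-\phi_2)=\lambda^2L^{-d}\;\overline{E(\phi_1)E(\phi_2)}^{\,c}.
\end{equation}
At fixed $L$, first order perturbation theory in the last term of (\ref{taylor}) gives
\begin{equation}
\label{energy}
E(\phi_0)=\frac1\lambda\int U(\phi_0)+E_\infty[f]+\frac\lambda2\int U''(\phi_0)h_f^2+o(\lambda).
\end{equation}

Put $\phi=\phi_1-\phi_2$. The forces at $\phi_1$ and $\phi_2$ have the correlation coefficient $s=\rho(\phi)$. The products of the terms in (\ref{energy}) are evaluated by Gaussian integration by parts, using $\delta E_\infty/\delta f=-h_f$.

(i) The first term with itself gives $R(\phi)$.

(ii) The first term with the second is proportional to $R'(\phi)\overline{h_f}$ and vanishes.

(iii) The two products of the first term with the third give $\lambda^2R''(\phi)Q_L(1)$. Contractions of $U(\phi_1)$ with the force contained in $h_{f_2}$ drop out, because $U''(\phi_2)$ has zero mean and is independent of $f_2$.

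(iv) The covariance of $E_\infty[f_1]$ and $E_\infty[f_2]$ vanishes at $s=0$, and its derivative with respect to $s$ is $\Delta L^dQ_L(s)$ \cite{Ch}.

Adding these contributions, we obtain
\begin{equation}
\label{exact}
R_L=R+\lambda^2\Delta\left[\int_0^{\rho}Q_L(s)\,ds-\rho\,Q_L(1)\right]+o(\lambda^2).
\end{equation}
This holds for any $w$, any $d$ and any bare function $R$. In the same way the volume average of the order parameter is
\begin{equation}
\label{order}
\overline{e^{i(\phi-\phi_0)}}=1-\tfrac12\lambda^2Q_L(1)+o(\lambda^2).
\end{equation}

At the transition both corrections grow as $\lambda^2\ln L$. They can be summed by applying (\ref{exact}) repeatedly, each time over a scale factor $b$ with $1\ll\ln b\ll\lambda^{-2}$. For this $R$ must be the only slow coupling, which we check by listing the perturbations of $F_\infty$.

Two copies of (\ref{rf}) whose boundary values differ by an integer $u$ have the same ground state up to the shift. A weak additional random potential then adds its own variance to their energy difference on every scale. Its correlator at integer $u$ is thus marginal, and these are precisely the couplings contained in $R$. The $n$th cumulant of the potential has the eigenvalue $d-nd/2$, which is negative for $n\ge3$. Gradients lower the eigenvalues further. A random modulation of the relevant coupling has the eigenvalue $1/\nu_\infty-d/2<0$. Finally, the $p$-fold symmetry forces every nonrandom potential to have period one in $h$, so such terms merely shift the critical point.

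We insert (\ref{logs}) into (\ref{exact}) and set $l=\ln L$ and $B(\phi)=R(0)-R(\phi)$. On the critical surface, and without rescaling energies, the flow is
\begin{gather}
\label{flow}
\frac{\partial B}{\partial l}=-2x_1\Delta\,W(B''/\Delta),\qquad \Delta=B''(0),\\
W(\rho)=\int_\rho^1m(s)\,ds,\quad m=1-C,\quad x_1=\tfrac12\lambda^2A .\nonumber
\end{gather}
All effects of the strongly coupled lattice potential are contained in $A$ and $C$. As a check, for $w=0$ and $d=4$ one has $Q_L(s)=s\Delta\ln L/8\pi^2$. Equation (\ref{exact}) then gives $8\pi^2\partial_lR=\frac12R''^2+\Delta R''$, the familiar one-loop equation \cite{Fi}.

Two exponents follow without solving the flow. By (\ref{order}), each RG step multiplies the order parameter by $b^{-x_1}$, whatever the shape of $R$. Thus $\beta/\nu=x_1=2\pi^2A/p^2$. Higher cumulants of $h$ enter only at order $\lambda^4$, so no Gaussian approximation is involved. Further, the drift of $\Delta$ acts on the relevant field of $F_\infty$ as a source of order $x_1$. This moves the fixed point value of that field, but leaves its eigenvalue unchanged to leading order. Hence $\nu=\nu_\infty$.

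To find $\theta$ we look for a solution of fixed shape, with $\Delta\propto e^{-2kx_1l}$ and $\rho$ independent of $l$. The energy scale $(\Delta L^d)^{1/2}$ then gives $\theta=d/2-kx_1$, as stated in (\ref{new}). Equation (\ref{flow}) reduces to $W(\rho)=kB/\Delta$, or
\begin{equation}
\label{osc}
\frac{d^2W}{d\phi^2}=k\rho,\qquad W=\frac{dW}{d\phi}=0\ \ {\rm at}\ \phi=0 .
\end{equation}
Since $W$ decreases with $\rho$, this is an anharmonic oscillator for $W$. Its first integral is $(dW/d\phi)^2=k[Y-y(\rho)]$, where
\begin{gather}
\label{ydef}
y(\rho)=2\int_0^\rho s\,m(s)\,ds=\rho^2[1-G(\rho)],\\
G(\rho)=\sum_n\frac{2c_n}{n+2}\rho^n,\qquad Y=y(1).\nonumber
\end{gather}
The function $y$ increases with $|\rho|$, and $y(-1)\ge Y$. So $\rho$ falls from $1$ to a turning point $\rho_-\in[-1,0)$ and returns. The half period in $\phi$ is $I/\sqrt k$, with
\begin{equation}
\label{period}
I=\int_{\rho_-}^1\frac{m(\rho)\,d\rho}{\sqrt{Y-y(\rho)}} .
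\end{equation}
Periodicity requires $k=j^2(I/\pi)^2$ with a positive integer $j$.

We show next that $3\le I<\pi$ for every nonzero function of the form (\ref{class}). Put $y=Y\sin^2\alpha$ with $0<\alpha<\pi/2$, and let $\rho=r$ and $\rho=-t$ be the two roots, $0<t\le r<1$. Using $dy=2\rho\,m\,d\rho$, we get $I=\int_0^{\pi/2}F\,d\alpha$ with
\begin{equation}
\label{F}
F=\frac{\sqrt y}{r}+\frac{\sqrt y}{t}=\sqrt{1-G(r)}+\sqrt{1+G(t)} .
\end{equation}
Since $0<G(t)\le G(r)$, concavity of the square root gives $F<2$, and so $I<\pi$. For $C(s)=s$ one has $Y-y=(1-\rho)^2(1+2\rho)/3$, and
\begin{equation}
I=\int_{-1/2}^1\sqrt{\frac{3}{1+2\rho}}\;d\rho=3 .
\end{equation}

It remains to prove that this value is the minimum. We may take $C$ to be a polynomial with $C(1)=1$. Indeed, assigning the weight $1-\sum_{n<N}c_n$ to a single odd power $s^N$ changes $G$ by $O(1/N)$ uniformly, and $I$ is continuous in $G$ by (\ref{F}). Consider the family
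\begin{equation}
C_a(s)=C(as)+[1-C(a)]\,s,\qquad 0<a\le1 .
\end{equation}
Its members are polynomials of the same kind, and they connect $C$ at $a=1$ to $s$ at $a\to0$. We will show that $F$ does not decrease with $a$.

We drop the index $a$, denote $a\,\partial_a$ by a dot, and put $M=C'(1)$. Then $\dot C=\rho C'-M\rho$ and $\dot G=\rho G'-\frac23M\rho$. From $\rho G'=2(C-G)$ we have $G'(1)=2Y$ and $\dot Y=-2Y+\frac23M$. Differentiating $y(\rho)=Y\sin^2\alpha$ at fixed $\alpha$ gives, for either root,
\begin{equation}
a\,\partial_a\ln\frac{\sqrt y}{|\rho|}=-\frac{\dot G+\rho G'\dot Y/2Y}{2m}=\frac{M\rho}{3m}\left[1-\frac{G'(\rho)}{G'(1)}\right].
\end{equation}
The last bracket vanishes if $c_1=1$. Otherwise it is a positive multiple of $1-\Gamma(\rho)$, where
\begin{equation}
\Gamma(\rho)=c_1+\sum_{n\ge3}c_n\frac{z_n}{\bar z}\rho^{n-1},\qquad z_n=\frac n{n+2},
\end{equation}
and $\bar z$ is the mean of the $z_n$ with $n\ge3$, weighted by $c_n$. The function $\Gamma$ is even and convex, with $\Gamma(1)=1$. On $[0,1]$ it satisfies
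\begin{equation}
\label{gam}
\rho\Gamma\le C\le\tfrac53\rho\Gamma,\qquad G\le\tfrac23\rho\Gamma .
\end{equation}
The first inequality is Chebyshev's sum inequality, since $z_n$ increases and $\rho^{n-1}$ decreases with $n$. The other two follow from $z_n/\bar z\ge3/5$.

Write $\Gamma_r=\Gamma(r)$ and $\Gamma_t=\Gamma(t)$. The sign of $\dot F$ is that of
\begin{align}
&(1-\Gamma_r)\,m(-t)-(1-\Gamma_t)\,m(r)\nonumber\\
&\quad\ge(1-\Gamma_r)(1+t\Gamma_t)-(1-\Gamma_t)(1-r\Gamma_r)\nonumber\\
&\quad=(r+t)\Gamma_t(1-\Gamma_r)-(1-r)(\Gamma_r-\Gamma_t)\nonumber\\
&\quad\ge(1-\Gamma_r)\left[(r+t)\Gamma_t-(r-t)\right].
\label{chain}
\end{align}
Here we used first (\ref{gam}) and then the convexity of $\Gamma$.

Suppose the last bracket were negative. Then $\Gamma_t<(1-t)/(1+t)$, and (\ref{gam}) gives $C(t)\le\frac53(3-2\sqrt2)<\frac13$, so that $m(t)>\frac23$. Since $m$ is concave and nonnegative on $[0,1]$,
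\begin{equation}
\int_t^rs\,m(s)\,ds\ge\tfrac12\,t\,m(t)(r-t)\ge\tfrac13\,t\,(r-t).
\end{equation}
Because $y(r)=y(-t)$, the same integral equals $t^2G(t)\le\frac23t^3\Gamma_t$. Hence $r-t\le2t^2\Gamma_t\le(r+t)\Gamma_t$, a contradiction. Therefore $\dot F\ge0$ and $I\ge3$.

We still have to select $j$. Equation (\ref{flow}) is equivalent to $\partial_lR=2x_1\Delta[\int_0^\rho C\,ds-\rho]$ up to a constant. The correlator $\rho$ and all its powers have nonnegative Fourier coefficients. The first harmonic of $R$ therefore obeys $\partial_lR_1\ge-2x_1R_1$. Since $\Delta\ge R_1$, this requires $k\le1$, whereas $j\ge2$ would give $k\ge36/\pi^2$. Thus the fixed point is unique, $k=(I/\pi)^2$, and Eq.~(\ref{window}) follows.

For the extreme functions $C=0$ and $C=s$, the linearized flow is diagonalized by cosines and by polynomials, respectively. The slowest change of shape decays as $L^{-3(d-2\theta)}$ in the first case and as $L^{-4(d-2\theta)}$ in the second. For general $C$ we have not proved that the fixed point is attractive. This is the second assumption made above.

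The fixed point function is singular at $\phi=0$, so we must verify that the random force picture survives. Since $C(s)\le s$ on $[0,1]$, we have $(1-\rho)^2/2\le W=kB/\Delta\le k\phi^2/2$. Across one lattice period the force thus decorrelates by at most $1-\rho(\lambda)\le2\pi/p$. This quantity measures the departure from (\ref{rf}) within an RG step. We therefore expect relative corrections to (\ref{new}) of order $1/p$ or less.

The remaining exponents follow from the random field scaling laws \cite{Vi}, $\bar\eta=4-d+2\beta/\nu$ and $\theta=2+\eta-\bar\eta$. In particular,
\begin{equation}
\label{ss}
0<2\eta-\bar\eta=2(1-k)\frac\beta\nu<0.177\,\frac\beta\nu .
\end{equation}
The Schwartz-Soffer inequality $\bar\eta\le2\eta$ \cite{SS} is thus strict, but only by a small fraction of $\beta/\nu$. For the random field Ising model in $d=3$, the analogous conclusion rests on truncated RG equations and on simulations \cite{three}.

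The exponents (\ref{old}) provide a test, since $p_c$ itself becomes large as $\epsilon\to0$. They give $d/2-\theta=\epsilon/2=(9/\pi^2)\beta/\nu$, which is the value for $C(s)=s$, as it should be for Gaussian fluctuations. The lower bound in (\ref{window}) is therefore attained as $d\to4$ and cannot be improved uniformly in $d$. In this limit the result $\nu=\nu_\infty$ requires $p\gg p_c$.

We turn to the three dimensional data of Ref.~\cite{NR01}. For $p=2,3,4$ they give $\nu=1.25(5)$, $1.29(5)$ and $1.28(8)$. The critical roughness is $\overline{\phi^2}\simeq A_c\ln L$ with $A_c\approx0.18$, $0.092$ and $0.046$. This corresponds to $A=A_c/\lambda^2\approx0.018$, $0.021$ and $0.019$. Both $\nu$ and $A$ are nearly constant, as (\ref{new}) demands. The measured values $\beta/\nu=0.046(5)$, $0.037(9)$ and $0.022(5)$ give $2\beta/(\nu A_c)\approx0.5$, $0.8$ and $1.0$, and we predict that this ratio tends to one.

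These values of $p$ are not large, so the agreement is only indicative. Taking $A\approx0.02$ from the data, we obtain for $d=3$
\begin{equation}
\frac\beta\nu\approx\frac{0.4}{p^2},\qquad \theta\approx\frac32-\frac{0.4}{p^2},
\end{equation}
in place of the extrapolations $0.55$ and $1$ from (\ref{old}). The shape of $R$ relaxes only for $\ln L\sim1/x_1$, far beyond the simulated sizes. To leading order $\nu$ and $\beta$ do not depend on this shape, which is why they can be seen in small samples.

The derivation of (\ref{flow}) does not use the periodicity of $R$. It therefore applies to an interface whose disorder is correlated over many lattice periods. For the force correlator $\Delta(u)$, with $u$ measured in lattice periods, it reads
\begin{equation}
\partial_l\Delta(u)=A\,\partial_u\!\left[m\!\left(\frac{\Delta(u)}{\Delta(0)}\right)\partial_u\Delta(u)\right].
\end{equation}
Nothing confines this diffusion, so a self-similar solution broadens as $\sqrt l$ and the system approaches $F_\infty$. Such an interface has $\nu=\nu_\infty$ and $\theta=d/2$, up to logarithms. For random field disorder $\int\Delta(u)\,du$ is conserved, which gives the energy scale $L^{d/2}(\ln L)^{-1/4}$ for any $C$. The interface and the CDW thus have distinct fixed points which merge as $p\to\infty$. This accounts for the similar values $\nu=1.4(2)$ and $A\approx0.03$ found for interfaces \cite{NR02}.

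The value of $\theta$ has observable consequences. The soliton energy per area vanishes as $\xi^{\theta-d+1}$, where $\xi$ is the correlation length. The width of the commensurate plateau is proportional to this energy, and in $d=3$ it closes with an exponent near $\nu/2$. If barriers scale like energies, the creep exponent at the transition is $\theta/(d-\theta)\approx1$, between the values $1/2$ and $2$ of the rough and flat phases \cite{EN97}. Flux lines parallel to superconducting layers should be a good testing ground. There $p$ counts the layers per smectic period \cite{BN} and can be made large by lowering the magnetic field.

In conclusion, the roughening of a high order commensurate CDW can be analyzed directly in three dimensions, by expanding about the critical random force model instead of the harmonic medium. Given that critical point, the dependence of the exponents on $p$ follows from a closed flow equation. A positivity property of the overlap between two copies then confines $(d-2\theta)\nu/\beta$ to the interval from $18/\pi^2$ to $2$. The calculation of $\nu_\infty$, $A$ and $C(s)$ in $d=3$ remains open. All three are accessible to ground state studies of the single model (\ref{rf}).

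\end{document}
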